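\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\G}{\Gamma}

\begin{document}

\begin{center}
{\Large\bf Stringy corrections to all orders for an $\mathcal{N}=4$\\[2mm] four point function at large charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the planar correlator of two stress tensor multiplets and two half-BPS operators of dimension $p$ at strong coupling. At every order in $1/\sqrt\lambda$ we determine all coefficients of the Mellin polynomial at leading order in $p$. This covers every order in the AdS curvature, whereas the bootstrap has so far reached the fifth. The series sums to a worldsheet integral of Virasoro-Shapiro type, with a power of a massive propagator in place of the Koba-Nielsen factor. We derive it from the light-cone string in an exact supergravity background. It reproduces the flat space amplitude, the first curvature correction and the localization constraint at finite $p/\sqrt\lambda$. We use it to compute anomalous dimensions, OPE coefficients and energy-energy correlators.
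\end{abstract}

\section{Introduction}

Planar four point functions of half-BPS operators in $\mathcal N=4$ SYM are tree level string amplitudes in $AdS_5\times S^5$. At large 't Hooft coupling $\lambda$, their Mellin amplitudes consist of a supergravity term and an infinite series of polynomials. For the stress tensor multiplet, Gon\c calves \cite{G} showed that the polynomial at order $\lambda^{-(d+3)/2}$ has degree at most $d$, and obtained its terms of degree $d$ from the flat space limit. That paper posed the problem of finding the remaining coefficients and summing the series into an analogue of the Virasoro-Shapiro amplitude.

Finding the terms of degree $d-k$ for all $d$ amounts to finding the $k$-th curvature correction, and progress has come one order at a time. Localization fixed the first few polynomials \cite{BCPW,CP}. Dispersive sum rules, single-valuedness and integrability data gave $k=1,2$ \cite{AHS,AH}, and the first correction was extended to Kaluza-Klein modes in \cite{FHS,WWY}. The cases $k=3,4$ were solved in \cite{A3,EGGH}. The strongest result is that of Alday and Drukker \cite{AD}, who obtained $k\le5$ for arbitrary Kaluza-Klein modes. For general $k$ one knows the integrated correlators \cite{BCPW,CP} and the part of the worldsheet integrand of highest transcendental weight \cite{AHws,A3}. There are also numerical results for the stress tensor correlator at finite coupling \cite{Hom}.

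In this paper we obtain all $k$ at once, at leading order in the charge of two of the operators. Let $\cO_p(x,y)\propto{\rm tr}(y\cdot\phi)^p$, with $y^2=0$, be unit normalized. Supersymmetry implies \cite{Ward}
\begin{align}
\langle\cO_2(x_1,y_1)\cO_2(x_2,y_2)\cO_p(x_3,y_3)\cO_p(x_4,y_4)\rangle=\text{free}+\frac{y_{12}^2\,y_{34}^p}{x_{12}^4\,x_{34}^{2p}}\,R\,H(u,v).\label{4pt}
\end{align}
Here $y_{ij}=y_i\cdot y_j$, $R=(1-\chi\alpha)(1-\bar\chi\alpha)(1-\chi\bar\alpha)(1-\bar\chi\bar\alpha)$ and
\begin{align}
u&=\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2}=\chi\bar\chi,& v&=\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}=(1-\chi)(1-\bar\chi),\nonumber\\
\alpha\bar\alpha&=\frac{y_{13}y_{24}}{y_{12}y_{34}},&(1-\alpha)(1-\bar\alpha)&=\frac{y_{14}y_{23}}{y_{12}y_{34}}.\nonumber
\end{align}
With $c=N^2/4$ and $s+t+\tilde u=2p$, we define the Mellin amplitude by
\begin{align}
H=\frac{4p}{c\,\G(p-1)}\int\frac{ds\,dt}{(4\pi i)^2}\,u^{\frac s2}v^{\frac{t-p-2}{2}}\,\G\big(2-\tfrac s2\big)\G\big(p-\tfrac s2\big)\G^2\big(\tfrac{p+2-t}{2}\big)\G^2\big(\tfrac{p+2-\tilde u}{2}\big)\,\cM .\label{Mellin}
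\end{align}
In terms of $m=s/2$ and $\nu=(t-\tilde u)/2$, its strong coupling expansion is \cite{RZ,BCPW}
\begin{align}
\cM=\frac{1}{(s-2)(t-p)(\tilde u-p)}+\sum_{d=0}^\infty\frac{P_d(m,\nu;p)}{\lambda^{\frac{d+3}{2}}},\label{series}
\end{align}
where $P_d$ is a polynomial of degree at most $d$ in $m$ and $\nu$. We write $\cM^{\rm str}$ for $\cM$ minus the supergravity term.

Our main result is that, for $p,\lambda\to\infty$ with $m$, $\nu$ and $\cJ=p/\sqrt\lambda$ fixed,
\begin{align}
\boxed{\;\cM\to\frac{1}{s(s-2)}\int_{-\infty}^{\infty}d\tau\int_0^{2\pi}\frac{d\sigma}{2\pi}\;e^{\frac{t-\tilde u}{2}\tau}\,G(\tau,\sigma)^{\frac s2}\;}\label{main}
\end{align}
where
\begin{align}
G(\tau,\sigma)=\sum_{n\in\mathbb Z}\frac{e^{-\omega_n|\tau|+in\sigma}}{\omega_n},\qquad\omega_n=\sqrt{1+\frac{n^2}{\cJ^2}}.\label{prop}
\end{align}
Its expansion at small $\cJ$ gives the complete polynomial
\begin{align}
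f_d(m,\nu)=\lim_{p\to\infty}p^{-d-3}P_d(m,\nu;p)\label{fdef}
\end{align}
for every $d$. The explicit formula is (\ref{fd}) below. The derivation rests on three inputs:
\begin{itemize}
\item The AdS/CFT dictionary, by which the planar correlator is the response of one string of charge $p$ to the background created by sources for $\cO_2$;
\item The description of this string, at large $p$ and fixed $\cJ$, by the light-cone action in the Penrose limit of the background \cite{BMN,Met};
\item The form (\ref{series}), together with the assumption that the limit can be taken term by term in it.
\end{itemize}
The first two establish (\ref{main}) for all $\cJ$ at $s=4,6,8,\dots$. The third extends it to all $s$, to all orders in $\cJ$. This last assumption is the counterpart of the one used for the flat space limit in \cite{G}, and we test it in section \ref{checks}. For generic $s$ and finite $\cJ$ we claim only that (\ref{main}) is a resummation of the series. We make no ansatz for the integrand and use no data from integrability or localization. On the other hand, we obtain only the leading power of $p$, so we find no new coefficient at $p=2$.

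The treatment of light operators as perturbations of a heavy string is due to \cite{HHL}, and plane wave strings were applied to three point functions in \cite{PW}. Our calculation also borrows from that of Hofman and Maldacena \cite{HM}, who used a light-cone string crossing shock waves to compute energy correlators. A different large charge limit, with four heavy operators, was studied in \cite{AV,AD}.

In section \ref{derivation} we derive and check (\ref{main}). In section \ref{data} we extract CFT data from it, and in section \ref{event} we compute the energy-energy correlator.

\section{Four point function from the plane wave string}\label{derivation}

We set $x_3=0$, $x_4=\infty$ and $y_{3,4}=(1,\pm i,0,0,0,0)$, so that the heavy operators prepare a state $|p\rangle$ on $\mathbb R\times S^3$. The light operators are at $x_i=e^{\tau_i}\hat n_i$, with $\hat n_1\cdot\hat n_2=\cos\theta$. Since (\ref{4pt}) contains a single unknown function, we are free to give them the same polarization,
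\begin{align}
y_1=y_2=y=(1,0,i,0,0,0).
\end{align}
We will compute the partial waves of the normalized correlator on the cylinder,
\begin{align}
\cC=\frac{\langle p|\cO_2(\tau_1,\hat n_1)\cO_2(\tau_2,\hat n_2)|p\rangle}{\langle p|\cO_2|p\rangle^2}=\sum_{m=0}^\infty\cC_m(\tau_{12})\,\frac{\sin(m+1)\theta}{\sin\theta}.\label{pw}
\end{align}
The spin $m$ will turn out to be the Mellin variable $s/2$.

\subsection{The background}

With equal polarizations the background can be found exactly. The scalars dual to $\cO_2$ form a unimodular symmetric matrix $T_{IJ}$ in the $SO(6)$ consistent truncation of type IIB supergravity \cite{CLPST}. At unit radius and with vanishing gauge fields they obey
\begin{align}
\nabla^\mu(T^{-1}\nabla_\mu T)=2\,(2T^2-T\,{\rm tr}\,T)-\tfrac13\big(2\,{\rm tr}\,T^2-({\rm tr}\,T)^2\big)\mathbf 1.\label{eom}
\end{align}
They source the gauge fields through the antisymmetric part of $T^{-1}\partial_\mu T$. They enter the Einstein equations through ${\rm tr}(T^{-1}\partial_\mu T\,T^{-1}\partial_\nu T)$ and the potential ${\rm tr}\,T^2-\frac12({\rm tr}\,T)^2$.

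Take $T_{IJ}=\delta_{IJ}+\varphi\,y_Iy_J$. Since $y^2=0$, we have
\begin{align}
\det T=1,\qquad{\rm tr}\,T={\rm tr}\,T^2=6,\qquad(T^{-1}\partial_\mu T)_{IJ}=\partial_\mu\varphi\;y_Iy_J .
\end{align}
The current and the kinetic stress tensor therefore vanish, and the potential keeps its vacuum value. The five dimensional metric stays $AdS_5$, and (\ref{eom}) becomes the linear equation $(\nabla^2+4)\varphi=0$. We may thus take $\varphi$ to be any superposition of bulk to boundary propagators. In coordinates where
\begin{align}
ds^2_{AdS}=-(1+r^2)dt^2+d\vec r^{\,2}-\frac{(\vec r\cdot d\vec r)^2}{1+r^2},\qquad t=-i\tau,
\end{align}
these are
\begin{align}
K_i=\frac{1}{\big(\sqrt{1+r^2}\cosh(\tau-\tau_i)-\vec r\cdot\hat n_i\big)^2}=\sum_{m=0}^\infty\frac{(m+1)\,[\vec r\cdot\hat n_i]^m}{\cosh^{m+2}(\tau-\tau_i)}\,\big(1+O(r^2)\big).\label{K}
\end{align}
The symbol $[\vec a\cdot\vec b\,]^m$ denotes $(\vec a\cdot\vec b)^m$ with traces removed, so the $m$-th term is the part of spin $m$.

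The uplift formula of \cite{CLPST} gives the ten dimensional solution. With $\mu^I$ a unit vector, $w=y\cdot\mu$ and $\Delta=1+\varphi w^2$, it is
\begin{align}
ds^2&=\Delta^{1/2}ds^2_{AdS}+\Delta^{-1/2}\big(d\mu^2-\varphi\,dw^2\big),\label{uplift}\\
F_5&=(1+*)\big[(4+2\varphi w^2)\,{\rm vol}_{AdS}+w\,{*_5}d\varphi\wedge dw\big].\nonumber
\end{align}
The dilaton is constant and the other fields vanish. The solution is complex, which is harmless because we only use it as a generating function for correlators.

\subsection{The plane wave limit}

Write $\mu^1+i\mu^2=\sqrt{1-\rho^2}\,e^{i\psi}$ and $(\mu^3,\dots,\mu^6)=\vec\rho$. We zoom in on the trajectory of the heavy string by setting
\begin{align}
t=x^+,\qquad\psi=x^++\frac{x^-}{p},\qquad\vec r=\frac{\vec X}{\sqrt p},\qquad\vec\rho=\frac{\vec Y}{\sqrt p},\qquad\varphi=\frac hp .
\end{align}
To compute $\cC_m$ we need two sources of spin $m$, and we keep the term bilinear in them. Their strength is ours to choose, and we take it of order $p^{m/2-1}$. By (\ref{K}), $h$ then tends to a harmonic polynomial of degree $m$ in $\vec X$, with coefficients depending on $x^+$.

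In this limit $w=\cos x^++O(p^{-1/2})$. The terms of order $1/p$ in (\ref{uplift}) that involve $\varphi$ are
\begin{align}
-\tfrac12\varphi w^2dt^2-\tfrac12\varphi w^2d\psi^2-\varphi\,dw^2\;\to\;-\frac hp\,(\cos^2x^++\sin^2x^+)(dx^+)^2 .
\end{align}
In $F_5$, the largest part of $*_5d\varphi$ is of order $p^{-2}$ and contains $dx^+$. Its wedge product with $dw$ is therefore of order $p^{-5/2}$. The other terms involving $\varphi$ are of order $p^{-3}$. Hence
\begin{align}
p\,ds^2&\to2dx^+dx^--\big(X^2+Y^2+h(x^+,X)\big)(dx^+)^2+dX^2+dY^2,\label{ppwave}\\
p^2F_5&\to4\,dx^+\wedge(d^4X+d^4Y).\nonumber
\end{align}
This is the maximally supersymmetric plane wave with a gravitational wave added to it. Waves of this type receive no $\alpha'$ corrections \cite{HS}.

In the metric (\ref{ppwave}) the string has tension $1/(2\pi\cJ)$ and unit momentum along $x^-$. Its Euclidean light-cone action is
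\begin{align}
S_{\rm lc}=\frac12\int d\tau\int_0^{2\pi}\frac{d\sigma}{2\pi}\Big[(\partial_\tau X)^2+\frac{(\partial_\sigma X)^2}{\cJ^2}+X^2+h(\tau,X)\Big]+\dots
\end{align}
The dots stand for $\vec Y$ and the fermions. These are free and do not couple to $h$, because only $g_{++}$ has changed. At $h=0$ the ground state is $|p\rangle$, and
\begin{align}
\langle X^i(\tau,\sigma)X^j(0,0)\rangle=\tfrac12\delta^{ij}G(\tau,\sigma),
\end{align}
with $G$ given by (\ref{prop}).

The action is linear in $h$, so there is no contact interaction between the two sources. The spin $m$ part of $\cO_2(\tau_i,\hat n_i)$ is represented by
\begin{align}
V_m=\frac{\kappa}{p^{m/2}}\int d\tau\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\frac{(m+1)\,[\vec X\cdot\hat n_i]^m}{\cosh^{m+2}(\tau-\tau_i)},
\end{align}
where $\kappa$ does not depend on $m$. The case $m=0$ fixes $2\kappa=\langle p|\cO_2|p\rangle$.

Harmonic polynomials have no self-contractions, so Wick's theorem gives
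\begin{align}
\big\langle[\vec X(\tau,\sigma)\cdot\hat n_1]^m\,[\vec X(0,0)\cdot\hat n_2]^m\big\rangle=m!\Big(\frac G2\Big)^m[\hat n_1\cdot\hat n_2]^m=\frac{m!\,G^m}{4^m}\,\frac{\sin(m+1)\theta}{\sin\theta}.
\end{align}
The singularity of $G$ at the origin is logarithmic, and $G^m$ is integrable without any subtraction. The integrals over the positions of the two vertices form a convolution, which we evaluate using
\begin{align}
\int d\tau\,\frac{(m+1)\,e^{\nu\tau}}{\cosh^{m+2}\tau}=\frac{2^{m+1}}{m!}B_m(\nu),\qquad B_m(\nu)=\G\big(1+\tfrac{m+\nu}2\big)\G\big(1+\tfrac{m-\nu}2\big).
\end{align}
At leading order in $p$ we find
\begin{align}
\cC_m=\frac{1}{m!\,p^m}\int_{-i\infty}^{i\infty}\frac{d\nu}{2\pi i}\,e^{-\nu\tau_{12}}B_m^2(\nu)\,I_m(\nu),\qquad I_m(\nu)=\int d\tau\int_0^{2\pi}\frac{d\sigma}{2\pi}\,e^{\nu\tau}G^m.\label{Cm}
\end{align}

\subsection{The Mellin amplitude}

We now compute the same partial waves from (\ref{Mellin}). For $y_2\to y_1$ we have $y_{12}^2R\to u^2(y_{13}y_{14}/y_{34})^2$. The protected three point function \cite{LMRS} gives
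\begin{align}
\langle p|\cO_2|p\rangle=\frac{\sqrt2\,p}{N}\,\frac{y_{13}y_{14}}{y_{34}}.
\end{align}
It follows that $\cC=\text{free}+2c\,vH/p^2$. The free part does not depend on $\theta$, since the two light operators cannot be contracted with each other.

The cross ratios are $v=e^{-2\tau_{12}}$ and $u=\sqrt v\,\xi$, where $\xi=2\cosh\tau_{12}-2\cos\theta$. Using $t-p=\nu-m$, we obtain
\begin{align}
\frac{2c}{p^2}\,vH=\frac4p\int\frac{dm\,d\nu}{(2\pi i)^2}\,\xi^me^{-\nu\tau_{12}}\,\G(2-m)\frac{\G(p-m)}{\G(p-1)}\,B_m^2(\nu)\,\cM(m,\nu),\label{vH}
\end{align}
with ${\rm Re}\,\nu=0$ and $0<{\rm Re}\,m<1$.

Move the $m$ contour to the right. The poles of $\cM$ in $t$ and $\tilde u$ lie on its left. The poles of $\G(p-m)$, and those of unprotected operators in the $s$-channel, recede to infinity in our limit. The stress tensor pole at $m=1$ affects only spins $0$ and $1$. Each pole $m=2,3,\dots$ of $\G(2-m)$ contributes $(-\xi)^mb_m(\tau_{12})$, where at large $p$
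\begin{align}
b_m=\frac{4}{(m-2)!\,p^m}\int\frac{d\nu}{2\pi i}\,e^{-\nu\tau_{12}}B_m^2(\nu)\,\cM(m,\nu).\label{bm}
\end{align}

The function $(-\xi)^m$ equals $\sin(m+1)\theta/\sin\theta$ plus terms of lower spin. Thus $b_m$ equals $\cC_m$ plus a combination of higher partial waves, with coefficients independent of $p$. By (\ref{Cm}) these are suppressed by powers of $1/p$. Equating (\ref{Cm}) and (\ref{bm}) gives
\begin{align}
\cM(m,\nu)=\frac{I_m(\nu)}{4m(m-1)},\qquad m=2,3,\dots,\label{integer}
\end{align}
which is (\ref{main}) at $s=4,6,\dots$.

\subsection{The $1/\sqrt\lambda$ expansion}

Separate the zero mode by writing $G=e^{-|\tau|}+g$, and expand $G^m$ in powers $g^q$. The term $q=1$ integrates to zero over $\sigma$. The others give
\begin{align}
\cM=\frac{1}{2(m-1)(m^2-\nu^2)}+\sum_{q\ge2}\frac{\binom{m-2}{q-2}}{2q(q-1)}\;{\sum_{n_1,\dots,n_q}}'\;\frac{1}{\omega_{n_1}\cdots\omega_{n_q}}\,\frac{m+\gamma}{(m+\gamma)^2-\nu^2},\label{poles}
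\end{align}
where $\gamma=\sum_i(\omega_{n_i}-1)$. The primed sum runs over nonzero integers with $\sum_in_i=0$. The first term is precisely the supergravity amplitude in (\ref{series}), including its normalization.

To expand the rest, let $\epsilon_n=\cJ\omega_n=\sqrt{n^2+\cJ^2}$ and define numbers $W^{(r)}_q(k)$ by
\begin{align}
{\sum_{n_1,\dots,n_q}}'\;\frac{1}{\epsilon_{n_1}\cdots\epsilon_{n_q}(\epsilon_{n_1}+\dots+\epsilon_{n_q})^k}=\sum_{r=0}^\infty W_q^{(r)}(k)\,\cJ^{2r}.\label{W}
\end{align}
The summand in (\ref{poles}) is $\cJ^{q+1}$ times a function analytic near $\cJ=0$. In a small complex disc, this function is bounded by a constant times
\begin{align}
\frac{1}{\prod_i|n_i|\;\sum_i|n_i|}\le\prod_i|n_i|^{-1-1/q},
\end{align}
which is summable. We may therefore expand under the sum. This gives $\cM^{\rm str}=\sum_d\cJ^{d+3}f_d$, with
\begin{align}
\boxed{\;f_d=\sum_{q=2}^{d+2}\frac{\binom{m-2}{q-2}}{4q(q-1)}\sum_{\substack{j,r\ge0\\ j+2r=d+2-q}}\big[(q-m+\nu)^j+(q-m-\nu)^j\big]\,W_q^{(r)}(j+1).\;}\label{fd}
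\end{align}
The right hand side is a polynomial of degree at most $d$ in $m$ and $\nu$. It agrees with the limit (\ref{fdef}) at every integer $m\ge2$. Since $P_d$ is determined by its values at $d+1$ such integers, the agreement extends to all $m$. Appendix \ref{AppA} shows that the integral (\ref{main}) has this expansion for non-integer $m$ as well. This completes the derivation.

The first polynomials, evaluated in appendix \ref{AppB}, are
\begin{align}
f_0&=\frac{\zeta_3}{4},&f_2&=\frac{\zeta_5}{16}\big(3m^2+\nu^2-14m+10\big),\nonumber\\
f_1&=0,&f_3&=\frac{\zeta_3^2}{16}(m-2)\big((m-4)^2-\nu^2\big).\label{low}
\end{align}
At $s=4$ only $q=2$ contributes, and all orders reduce to single zeta values:
\begin{align}
\cM^{\rm str}(2,\nu)=\sum_{n=1}^\infty\frac{1}{\omega_n(4\omega_n^2-\nu^2)}=\sum_{j,r\ge0}\binom{-j-\frac32}{r}\frac{\zeta_{2j+2r+3}}{4^{j+1}}\,\nu^{2j}\cJ^{2j+2r+3}.\label{s4}
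\end{align}
The term $(j,r)$ belongs to curvature order $k=2r$. Those with $r\ge3$ lie beyond \cite{AD}, and we will see that the integrated correlator detects only $j=0$. An example of a new coefficient is the term $-\frac{105}{256}\zeta_{11}\nu^2$ in $f_8(2,\nu)$.

\subsection{Comparison with known results}\label{checks}

{\bf Low orders.} For all $p$ it is known \cite{BCPW} that $P_0=\frac14(p+1)_3\,\zeta_3$, $P_1=0$ and
\begin{align}
P_2=\frac{(p+1)_5\,\zeta_5}{32}\Big[s^2+t^2+\tilde u^2+\frac{2p(p-2)}{p+5}s-2p^2+\frac{50+20p(p+2)}{(p+4)(p+5)}\Big].
\end{align}
The bracket tends to $6m^2+2\nu^2-28m+20$, in agreement with (\ref{low}).

\medskip\noindent{\bf Flat space and the first curvature correction.} Take $\cJ\to0$ with
\begin{align}
S=\cJ m,\qquad T=\tfrac12\cJ(\nu-m),\qquad U=-S-T
\end{align}
fixed. Each further power of $\cJ$ then brings in one more curvature correction. Let $z=e^{-\tau/\cJ+i\sigma}$, $L_0=\log|z|^2$ and $L_1=\log|1-z|^2$. From (\ref{prop}),
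\begin{align}
G&=1+\cJ\big(\tfrac12L_0-L_1\big)+\tfrac18\cJ^2L_0^2+O(\cJ^3),\nonumber\\
e^{\nu\tau}G^m&=|z|^{-2T}|1-z|^{-2S}\big[1+\tfrac12\cJ S\,L_1(L_0-L_1)+O(\cJ^2)\big].
\end{align}
The measure is $d\tau\,d\sigma=\cJ\,d^2z/|z|^2$, and
\begin{align}
\int\frac{d^2z}{\pi}|z|^{-2T-2}|1-z|^{-2S}=S^2A^{(0)},\qquad A^{(0)}=-\frac{\G(-S)\G(-T)\G(-U)}{\G(1+S)\G(1+T)\G(1+U)}.
\end{align}
With $T$ and $U$ as independent variables, the insertion of $L_1(L_0-L_1)$ acts as $-\partial_T\partial_U$. Therefore
\begin{align}
\frac{8\cM}{\cJ^3}&=\frac{1}{S(S-\cJ)}\Big(1-\frac{\cJ S}{2}\partial_T\partial_U\Big)S^2A^{(0)}+O(\cJ^2)\nonumber\\
&=A^{(0)}+\cJ\Big(\partial_T+\partial_U-\frac S2\partial_T\partial_U\Big)A^{(0)}+O(\cJ^2).\label{first}
\end{align}
The leading term is the Virasoro-Shapiro amplitude, which was the input of \cite{G}. Appendix \ref{AppC} shows that the next term agrees with the first curvature correction \cite{FHS,AD} for all $S$ and $T$.

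\medskip\noindent{\bf Localization.} In our normalization, the constraint of \cite{BCPW} reads
\begin{align}
-\frac2\pi\int_{-\infty}^\infty d\tau_{12}\int_0^\pi d\theta\,\sin^2\theta\;\frac{vH}{\xi^2}=\frac{p}{2c}\int_0^\infty\frac{\omega\,d\omega}{\sinh^2\omega}\Big[J_1^2\big(\tfrac{\sqrt\lambda\,\omega}{\pi}\big)-J_p^2\big(\tfrac{\sqrt\lambda\,\omega}{\pi}\big)\Big].\label{loc}
\end{align}
It holds for all $p$ and $\lambda$. Supergravity contributes $(p-1)/4c$. The stringy part of the left side is dominated by the pole $m=2$ in (\ref{vH}), and the integral over $\tau_{12}$ sets $\nu=0$. By (\ref{s4}), it tends to
\begin{align}
-\frac2c\,\cM^{\rm str}(2,0)=-\frac1{2c}\sum_{n=1}^\infty\frac1{\omega_n^3}.\label{locpred}
\end{align}
Appendix \ref{AppD} shows that the right side gives the same function of $\cJ$. This tests (\ref{main}) at arbitrarily high curvature order, and also beyond the series expansion.

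\section{Extracting CFT data}\label{data}

The OPE $\cO_2\times\cO_p$ contains long multiplets whose superprimaries transform in $[0,p-2,0]$. The double trace ones come from the Gamma functions in (\ref{Mellin}), and the single trace ones from the poles in (\ref{poles}).

\subsection{Double trace operators}

Consider the double trace superprimaries of spin $\ell$ and lowest twist, $p+2$. They are degenerate for $p>3$, and the correlator gives their anomalous dimension averaged with the squared OPE coefficients. We denote the stringy part of this average by $\eta_\ell$.

Choose $y_1=y_3$ and $y_2=y_4$, so that $R=1$. A long multiplet contributes to $H$ a conformal block with dimension shifted by four \cite{Ward}. As $v\to0$ this gives
\begin{align}
\frac{H^{\rm str}}{u^2}\Big|_{\log v}=\frac12\sum_\ell a_\ell\,\eta_\ell\,(1-u)^\ell\,{}_2F_1(\ell+4,\ell+4;p+2\ell+6;1-u).\label{blocks}
\end{align}

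The coefficients $a_\ell$ come from the disconnected correlator. Its intermediate states at this twist are $\partial^\ell\cO_2(y_4)|p\rangle$, and they are superprimaries up to corrections that vanish at large $p$. To see this, note that the generators annihilating a superprimary of highest R-symmetry weight are of two kinds. Those whose (anti)commutator with their adjoint is of order $p$ map the state to one of norm $O(1)$, so the corresponding descendant components have norm $O(p^{-1/2})$. The others annihilate the state exactly, since $\cO_2(y_4)$ is an $SO(4)$ singlet with the lowest charge in its multiplet. Thus $u^{-2}=\sum_\ell(\ell+1)(1-u)^\ell$ gives $a_\ell\to\ell+1$.

The left side of (\ref{blocks}) comes from the double pole of (\ref{Mellin}) at $\nu=m+2$. At leading order in $p$, the coefficient of $(1-u)^j$ comes from $m=j+2$, and (\ref{blocks}) becomes
\begin{align}
-\frac4c\,\frac{\G^2(j+4)}{j!\,p^j}\,\cM^{\rm str}(j+2,j+4)=\frac12\sum_{\ell=0}^j\frac{(\ell+1)\,\eta_\ell\;\G^2(j+4)}{\G^2(\ell+4)\,(j-\ell)!\;p^{\,j-\ell}}.
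\end{align}
Binomial inversion gives
\begin{align}
\eta_\ell=-\frac{8\,\G^2(\ell+4)}{c\,(\ell+1)!\;p^\ell}\sum_{j=0}^\ell(-1)^{\ell-j}\binom\ell j\,\cM^{\rm str}(j+2,j+4).
\end{align}
This is a finite difference of order $\ell$, so $f_d$ affects only spins $\ell\le d$. For spin zero,
\begin{align}
\eta_0=-\frac{72}{c}\sum_{n=1}^\infty\frac{1}{\omega_n(\omega_n^2-4)}.
\end{align}
The correction is attractive at small $\cJ$. It has poles at $\omega_n=2$, where a string state of twist $p+2\omega_n-2$ crosses the double trace level.

\subsection{Single trace operators}

Each term of (\ref{poles}) has a pole at $t=p+\gamma$, with a residue of degree $q-2$ in $s$. It describes a superprimary of twist $p+\gamma$ and spin $q-2$. Its multiplet contains the conformal primary of spin $q$ and dimension $p+\sum_i\omega_{n_i}$ made from $q$ oscillators of $\vec X$. This is a BMN operator of the form ${\rm tr}\,D^qZ^p$.

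We normalize its OPE coefficient $C$ so that $C^2/C^2_{\rm BPS}$ is its contribution to the coefficient of $e^{-(q+\gamma)\tau_{12}}$ in $\cC_q$. Let $N_n$ be the number of oscillators with mode number $n$. The state contributes to $I_q(\nu)$ the pole
\begin{align}
\frac{q!}{\prod_nN_n!\,\prod_i\omega_{n_i}}\;\frac1{q+\gamma-\nu}.
\end{align}
Closing the contour in (\ref{Cm}), we find
\begin{align}
\frac{C^2}{C^2_{\rm BPS}}=\frac{\G^2\big(1-\frac\gamma2\big)\,\G^2\big(q+1+\frac\gamma2\big)}{p^q\,\prod_nN_n!\,\prod_i\omega_{n_i}}.
\end{align}
This refers to an individual state, with no average over a flat space mass level. The poles at positive even $\gamma$ again signal mixing with double trace operators. Structure constants in the BMN limit, and such poles, were studied with hexagon methods in \cite{BZ}.

\section{Event shapes at large charge}\label{event}

The energy-energy correlator in the state created by $\cO_p$ is known through order $\lambda^{-3/2}$ for general $p$, and through order $\lambda^{-2}$ for $p=2$ \cite{JRWW}. We expand it in Legendre polynomials of the angle $\vartheta$ between the detectors,
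\begin{align}
{\rm EEC}=1+\sum_{\ell\ge2}c_\ell\,\mathsf P_\ell(\cos\vartheta),
\end{align}
where the first term is the supergravity result. With $x=\sin^2\frac\vartheta2$, the detector kernel of \cite{CKSZ}, as given in (2.11) and (2.12) of \cite{JRWW}, can be written as
\begin{align}
{\rm EEC}=&-\int\frac{dm\,d\nu}{(2\pi i)^2}\,\frac{\pi\,m(m-1)\G(m+3)}{\sin\pi m}\,\cM(m,\nu)\sum_{k=0}^2(-1)^k\binom2k(m+1-k)_2\;x^{m-k}\nonumber\\
&\times\frac{\G(p+1)\G(p-m)}{\G(p+k-2-m)\G(p+3-k+m)}\,{}_2F_1(m+3-k,m+3-k;p+m+3-k;x).
\end{align}

The $\nu$ integral diverges for each polynomial $f_d$, which is the reason a Borel resummation was needed in \cite{G}. For the full amplitude (\ref{integer}) it converges, and it sets $\tau=0$:
\begin{align}
4m(m-1)\int\frac{d\nu}{2\pi i}\,\cM^{\rm str}(m,\nu)=\int_0^{2\pi}\frac{d\sigma}{2\pi}\big(G(0,\sigma)^m-1\big).
\end{align}

Close the $m$ contour on the poles $m=2,3,\dots$. The ratio of Gamma functions behaves as $p^{-m}$, and each power of $x$ in the hypergeometric series costs a further $1/p$. The term of order $p^{-\ell}$ is therefore a polynomial of degree $\ell$ in $x$. Its top coefficient comes from $k=0$ and equals
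\begin{align}
\frac{(\ell+2)!^2}{4}\sum_{m=2}^\ell\frac{(-1)^m}{m!\,(\ell-m)!}\int\frac{d\sigma}{2\pi}(G^m-1)=\frac{(\ell+2)!^2}{4\,\ell!}\int\frac{d\sigma}{2\pi}(1-G)^\ell .
\end{align}
Here we used that the terms $m=0,1$ would vanish. The top coefficient of $\mathsf P_\ell(1-2x)$ is $(-1)^\ell\binom{2\ell}{\ell}$. At leading order in our limit we thus obtain every multipole,
\begin{align}
c_\ell=\frac{\ell!\,(\ell+2)!^2}{4\,(2\ell)!\;\lambda^{\ell/2}}\;{\sum_{n_1,\dots,n_\ell}}'\;\prod_{i=1}^\ell\frac1{\sqrt{n_i^2+\cJ^2}}.
\end{align}
The dominant one is
\begin{align}
c_2=\frac{12}{p^2}\big(\pi\cJ\coth\pi\cJ-1\big).
\end{align}
At small $\cJ$ this reduces to the value $4\pi^2/\lambda$ of \cite{HM,G}, which is known to be independent of $p$ \cite{CKSZ,JRWW}. At large $\cJ$ it crosses over to $12\pi/(p\sqrt\lambda)$.

\section{Conclusions and discussion}

We have determined the leading large $p$ term of every coefficient in the strong coupling expansion of $\langle\cO_2\cO_2\cO_p\cO_p\rangle$, and summed the series into the integral (\ref{main}). This solves the problem posed in \cite{G} in the limit where two of the operators have charge of order $\sqrt\lambda$. The calculation is possible because sources with a common null polarization superpose linearly, and in the Penrose limit they change only $g_{++}$.

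The zero mode of the string gives the full supergravity amplitude, and the oscillators give the stringy corrections. For $k\ge6$, equation (\ref{fd}) predicts one function of two Mandelstam variables at each curvature order. These functions can be used as checks of the bootstrap of \cite{AD}, or as input for it.

The same Wick contractions apply to any number of light operators with a common polarization, and lead to products $\prod_{i<j}G_{ij}^{m_{ij}}$. It would be interesting to study the resulting higher point amplitudes. The main open problem is to include the $1/p$ corrections, which require the interactions of the string away from the plane wave.

\appendix

\section{Expansion for non-integer $m$}\label{AppA}

Poisson summation gives
\begin{align}
G=2\cJ\sum_{k\in\mathbb Z}K_0\Big(\sqrt{\tau^2+\cJ^2(\sigma+2\pi k)^2}\Big)>0 .
\end{align}
Hence $G^m$ is well defined, and (\ref{main}) converges for ${\rm Re}\,m>|{\rm Re}\,\nu|$. Write $G=e^{-|\tau|}(1+\beta)$, where $\beta>-1$. For any even $Q\ge{\rm Re}\,m$ there is a constant $K$ such that
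\begin{align}
\Big|(1+\beta)^m-\sum_{q<Q}\binom mq\beta^q\Big|\le K\beta^Q\qquad\text{for all }\beta>-1 .
\end{align}
Indeed, the left side divided by $\beta^Q$ is continuous and stays bounded as $\beta\to-1,0,\infty$.

The terms with $q<Q$ integrate to the corresponding terms of (\ref{poles}). The remainder is bounded by a mode sum of the same form with $q=Q$, which is $O(\cJ^{Q+1})$. Since $Q$ is arbitrarily large, the asymptotic expansion of (\ref{main}) has the coefficients (\ref{fd}).

\section{The first polynomials}\label{AppB}

For $q=2$, the sum (\ref{W}) is $2^{1-k}\sum_{n\ge1}\epsilon_n^{-k-2}$. The numbers $W_q(k)\equiv W^{(0)}_q(k)$ were evaluated by Zagier in an appendix to \cite{GRV}:
\begin{align}
W_q(k)=q!\sum_{l\ge0}\;\sum_{\substack{a_1,\dots,a_l\in\{1,2\}\\ a_1+\dots+a_l=q-2}}2^{2l+2-q-k}\,\zeta(k+2,a_1,\dots,a_l).
\end{align}
The standard reductions of multiple zeta values give
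\begin{align}
W_3(1)&=\tfrac32\zeta_4,&W_3(2)&=6\zeta_5-3\zeta_2\zeta_3,&W_3(3)&=\tfrac98\zeta_6-\tfrac34\zeta_3^2,\nonumber\\
W_4(1)&=30\zeta_5-12\zeta_2\zeta_3,&W_4(2)&=\tfrac{53}2\zeta_6-18\zeta_3^2,&W_5(1)&=\tfrac{235}2\zeta_6-60\zeta_3^2 .
\end{align}
We need one more number. For $q=3$ the $|n_i|$ are $a$, $b$ and $a+b$, in six arrangements. Partial fractions give
\begin{align}
W_3^{(1)}(1)&=-\frac32\sum_{a,b\ge1}\frac{1}{ab(a+b)^2}\Big[\frac1{a^2}+\frac1{b^2}+\frac1{2ab}+\frac{3}{2(a+b)^2}\Big]\nonumber\\
&=-\tfrac32\big[9\zeta(5,1)+3\zeta(4,2)+2\zeta(3,3)\big]=\tfrac34\zeta_3^2-\tfrac{21}8\zeta_6 .
\end{align}
With $\delta=m-2$, equation (\ref{fd}) reads
\begin{align}
f_1&=-\tfrac18\delta\,\zeta_4+\tfrac1{12}\delta\,W_3(1),\nonumber\\
f_2&=\tfrac1{16}(\delta^2+\nu^2-6)\zeta_5+\delta(\delta-1)\big[\tfrac1{48}W_4(1)-\tfrac1{12}W_3(2)\big],\nonumber\\
f_3&=-\tfrac1{32}\delta(\delta^2+3\nu^2-8)\zeta_6+\tfrac1{12}\delta\big[\big((\delta-1)^2+\nu^2\big)W_3(3)+W_3^{(1)}(1)\big]\nonumber\\
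&\quad+\delta(\delta-1)(\delta-2)\big[\tfrac1{240}W_5(1)-\tfrac1{48}W_4(2)\big].
\end{align}
The terms with $\zeta_4$, $\zeta_2\zeta_3$ and $\zeta_6$ cancel, leaving (\ref{low}). Only single-valued zeta values remain at these orders, although we did not impose this.

\section{Comparison with the bootstrap}\label{AppC}

In \cite{FHS,AD} the amplitude $A=\sum_k\lambda^{-k/2}A^{(k)}$ is defined through
\begin{align}
\cM\propto\int_0^\infty d\beta\,e^{-\beta}\beta^{p+3}A\Big(\frac{\beta s_1}{2\sqrt\lambda},\frac{\beta s_2}{2\sqrt\lambda}\Big),\qquad(s_1,s_2)=\big(s-\tfrac{2p}3,\,t-\tfrac{2p}3\big).
\end{align}
For our correlator, equation (18) of \cite{AD} states that
\begin{align}
A^{(1)}=(p-2)(p\,\mathcal D+\mathcal B)A^{(0)}+A^{(1)}\big|_{p=2},
\end{align}
where, with $S$ and $T$ independent,
\begin{align}
\mathcal D=\tfrac16(2\partial_S-\partial_T),\qquad\mathcal B=-\tfrac16\big(S\partial_S^2+T\partial_T^2+2U\partial_S\partial_T\big).
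\end{align}

The $\beta$ integral multiplies a monomial of degree $d$ by $(p+4)_d$. Hence $\partial_{s_1}$ acts on $A$ as $(\mathcal E+p+4)\partial_S/(2\sqrt\lambda)$, where $\mathcal E=S\partial_S+T\partial_T$, and similarly for $\partial_{s_2}$. Changing variables from $(s_1,s_2)$ to $(s,t-p)$ therefore subtracts $p\,(\mathcal E+p+4)\mathcal DA^{(0)}$ from $A^{(1)}$. The terms of order $p^2$ cancel, and the coefficient of $p$ is
\begin{align}
\big[\mathcal B-(\mathcal E+6)\mathcal D\big]A^{(0)}=-\Big[\frac S2\,\partial_S(\partial_S-\partial_T)+2\partial_S-\partial_T\Big]A^{(0)} .
\end{align}
In the new variables we may set $\beta=p$ at leading order. Taking $T$ and $U$ as independent replaces $\partial_S$ by $-\partial_U$ and $\partial_S-\partial_T$ by $-\partial_T$. This reproduces (\ref{first}).

We can also compare (\ref{s4}) with the ten dimensional low energy expansion, equations (55) and (56) of \cite{AD}. At $s=4$ and in our limit, the Casimir operators used there reduce to numbers. One has $\mathbf S=0$, $\mathbf T=-\mathbf U=\cJ\nu/2$ and $H_t=H_u=\mu_3=\mu_4=\sqrt\lambda\,\cJ^2$, while $H_s$, $\mu_1$ and $\mu_2$ are negligible. Adding the flat space term, these equations give
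\begin{align}
\frac{8\cM^{\rm str}(2,\nu)}{\cJ^3}=2\zeta_3+\zeta_5\cJ^2\Big(\frac{\nu^2}2-3\Big)+\zeta_7\cJ^4\Big(\frac{\nu^4}8-\frac{5\nu^2}4+\frac{15}4\Big)+\dots,
\end{align}
in agreement with (\ref{s4}).

\section{The integrated correlator}\label{AppD}

We evaluate the right side of (\ref{loc}) at large $p$ and fixed $\cJ$. In the first term we separate the $1/\omega$ singularity of the weight and use $\int_0^\infty J_1^2(x)\,dx/x=\frac12$. In the remainder, $J_1^2(x)$ can be replaced by its average $1/(\pi x)$. This gives
\begin{align}
p\int_0^\infty\frac{\omega\,J_1^2\,d\omega}{\sinh^2\omega}=\frac p2+\cJ\int_0^\infty d\omega\Big(\frac1{\sinh^2\omega}-\frac1{\omega^2}\Big)+o(1)=\frac p2-\cJ+o(1).
\end{align}
By the Debye asymptotics, $J_p^2(x)$ is exponentially small for $x<p$ and averages to $1/(\pi\sqrt{x^2-p^2})$ for $x>p$. Using $\sinh^{-2}\omega=4\sum_{k\ge1}k\,e^{-2k\omega}$, we find
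\begin{align}
p\int_0^\infty\frac{\omega\,J_p^2\,d\omega}{\sinh^2\omega}\to\cJ\int_{\pi\cJ}^\infty\frac{\omega\,d\omega}{\sinh^2\omega\,\sqrt{\omega^2-\pi^2\cJ^2}}=4\pi\cJ^2\sum_{k=1}^\infty k\,K_1(2\pi k\cJ).
\end{align}
Poisson summation relates this to the string frequencies,
\begin{align}
1+2\sum_{n=1}^\infty\frac1{\omega_n^3}=2\cJ+8\pi\cJ^2\sum_{k=1}^\infty k\,K_1(2\pi k\cJ).
\end{align}
The terms linear in $\cJ$ cancel between the two integrals, and the right side of (\ref{loc}) becomes
\begin{align}
\frac{p-1}{4c}-\frac1{2c}\sum_{n=1}^\infty\frac1{\omega_n^3}+o(1/c).
\end{align}
This is the supergravity value plus (\ref{locpred}).

\end{document}
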